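\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sg}{\Sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\hb}{\hfill$\Box$\par\medskip}

\title{A short proof of ellipticity for closed characteristics on pinched star-shaped hypersurfaces in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it H. Duan and H. Liu showed that when a suitably pinched star-shaped hypersurface in $\R^4$ has just two closed characteristics, these are elliptic. We give a short proof by finite-dimensional Morse theory, with no case analysis. The point is that pinching forces the relevant prime orbits to have large mean index. The same proof gives two elliptic closed characteristics on every suitably pinched $C^2$ star-shaped hypersurface in $\R^{2n}$, $n\ge2$, which has finitely many closed characteristics.}
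\end{abstract}

\section{Introduction and main result}

Throughout, $\Sg\subset\R^{2n}$ is a compact $C^2$ hypersurface which is strictly star-shaped: it meets each ray from the origin once, and transversally. Write $N_\Sg(y)$ for the outward normal at $y\in\Sg$, scaled so that $N_\Sg(y)\cdot y=1$. A {\it closed characteristic} is a solution $(\tau,y)$, with $\tau>0$ and $y(t)\in\Sg$, of
\begin{equation}\label{1.1}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0),\qquad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
We identify solutions which differ by a time shift. Each closed characteristic is an iterate $y^m=(m\tau,y)$ of a unique {\it prime} one, for which $\tau$ is the least period. The set of prime ones is denoted by $\T(\Sg)$.

Let $j_\Sg$ be the gauge function of $\Sg$. For every $\alpha>1$, a closed characteristic is, after a rescaling of time, a periodic orbit of the Hamiltonian $j_\Sg^\alpha$. Its $2n$ Floquet multipliers are the same for all $\alpha$. Let $e(y)$ be the number of multipliers on the unit circle, counted with algebraic multiplicity. This number is even, and $y$ is called {\it elliptic} if $e(y)=2n$.

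P. Rabinowitz \cite{Rab} proved in 1978 that $\T(\Sg)$ is never empty. For convex hypersurfaces, I. Ekeland and H. Hofer \cite{EkH} found in 1987 a sequence of minimax closed characteristics with prescribed indices, on which much of the later work on stability rests. In 2000 Y. Long \cite{Lon1} proved that if a convex hypersurface in $\R^4$ has two prime closed characteristics and no more, then both are elliptic. Y. Long and C. Zhu \cite{LoZ} and X. Hu and Y. Ou \cite{HuO} extended this to two elliptic orbits on any convex hypersurface in $\R^{2n}$, $n\geq 2$, with $\T(\Sg)$ finite. In $\R^4$, H. Liu and Y. Long \cite{LiL} replaced convexity by central symmetry, and H. Duan and H. Liu \cite{DuL} replaced it by a pinching condition. To state their theorem, put
\[
R=\max_{y\in\Sg}|y|,\qquad d=\min_{y\in\Sg}|N_\Sg(y)|^{-1}.
\]
Thus $d$ is the least distance from the origin to a tangent hyperplane of $\Sg$.

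\hd{Theorem 1.1.} (Theorem 1.1 of \cite{DuL}) {\it If $n=2$, $R^2<2d^2$ and $^\#\T(\Sg)=2$, then the two prime closed characteristics on $\Sg$ are elliptic.}

\medskip
In \cite{DuL} the hypersurface is of class $C^3$. Our purpose is a short proof of Theorem 1.1. Since it costs nothing more, we prove the following.

\hd{Theorem 1.2.} {\it Let $n\ge2$ and $(n-1)R^2<nd^2$. If $\T(\Sg)$ is finite, then at least two of its elements are elliptic.}

\hd{Remark 1.3.} The proof in \cite{DuL} combines a star-shaped version of Ekeland--Hofer theory with critical modules of degenerate orbits, resonance identities and Morse inequalities. It runs through four normal forms of the monodromy and their subcases, several of which are referred to \cite{LiL}. In 2021 D. Cristofaro-Gardiner, U. Hryniewicz, M. Hutchings and H. Liu \cite{CGHHL} removed the pinching for smooth hypersurfaces in $\R^4$, and showed that the two orbits are irrationally elliptic. We do not recover that stronger theorem. Its proof needs embedded contact homology and its volume property, and so rests on Seiberg--Witten theory; see also \cite{Hut}. The recent ellipticity results in \cite{LLW,CGG} assume dynamical convexity, and those in \cite{HLW} assume non-degeneracy. Theorem 1.1 assumes neither.

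The proof below needs none of these tools, and no result of \cite{DuL}. Besides the basic properties of the Fadell--Rabinowitz index and Dirichlet's approximation theorem, it quotes three standard results. Two concern linear differential equations, and the third concerns functions on closed manifolds. The theorems of \cite{DuL} on dynamically convex hypersurfaces are not treated here.

\hd{Remark 1.4.} Here is the idea for $n=2$. The $k$-th minimax orbit has mean index at least $2k$, and action at most about $k\pi R^2/2$. Every prime orbit has action at least $\pi d^2$. So for large $k$ the pinching makes the minimax orbit an iterate of order less than $k$, and the underlying prime orbit has mean index greater than $2$. With this spacing, Dirichlet's theorem gives two consecutive minimax orbits which must be elliptic and cannot be iterates of the same prime orbit.

The ingredients have earlier sources. Section 3 is a direct proof of a form of the Ekeland--Hofer theorem \cite{EkH}, whose star-shaped versions are due to Duan and Liu \cite{DuL} and, in Floer theory, to V. Ginzburg and B. G\"urel \cite{GiG}. The use of the action constrained by $\int H$ and of Fourier truncation goes back to \cite{Rab,BLMR}, and the Morse index estimate is of the type found in \cite{Vit}. The two action bounds appear in \cite{DuL}, where the pinching enters in one subcase only. Pinching is used to study stability in the convex case in \cite{Wan}. Our last step is a stripped-down form of the common index jump argument of \cite{LoZ} (cf. \cite{HuO,GiG}). What we add is the observation that the mean index bound can take the place of convexity in that argument, together with a short route to the minimax orbits.

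\medskip
Section 2 introduces the functional and its truncations. Section 3 constructs the minimax orbits, and Section 4 proves the two theorems. The three quoted results are stated in Section 5.

We identify $\R^{2n}$ with $\C^n$, so that $J$ is multiplication by $\sqrt{-1}$, and we put $S^1=\R/\Z$. The least integer not smaller than $s$ is $\lceil s\rceil$. Cohomology is singular, with coefficients in $\Q$. At a critical point $x$ of a function, $m^+(x)$ and $m^-(x)$ are the numbers of positive and negative eigenvalues of the Hessian.

\section{A finite-dimensional variational structure for closed characteristics}

Let $H=j_\Sg^2$. This function is positively homogeneous of degree $2$ and $C^2$ away from the origin, and $H'$ is Lipschitz on $\R^{2n}$. On $\Sg$ we have $H'=2N_\Sg$ and $d\le|y|\le R$. In particular
\begin{equation}\label{2.1}
R^{-2}|z|^2\le H(z)\le d^{-2}|z|^2,\qquad z\in\R^{2n}.
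\end{equation}
The {\it action} of $(\tau,y)$ is $A(y)=\frac12\int_0^\tau Jy\cdot\dot y\,dt=\tau/2$. By homogeneity, for $c>0$ the nonzero solutions of
\begin{equation}\label{2.2}
\dot x=cJH'(x),\qquad x(1)=x(0)
\end{equation}
are the loops $x(t)=\rho\,y(\tau t)$, where $\rho>0$ and $(\tau,y)$ is a closed characteristic of action $c$. These loops are non-constant and avoid the origin. Put $B_y(t)=cH''(x(t))$, and let $\hat i(y)$ be the mean index of the linearized system $\dot v=JB_y(t)v$ (see Section 5). Since $B_{y^m}(t)=mB_y(mt)$,
\begin{equation}\label{2.3}
A(y^m)=mA(y),\qquad \hat i(y^m)=m\,\hat i(y),\qquad e(y^m)=e(y).
\end{equation}

Let $E=W^{1/2,2}(S^1,\R^{2n})$ be the Hilbert space of loops $x=\sum_{l\in\Z}e^{2\pi lJt}\xi_l$, $\xi_l\in\C^n$, with norm $\|x\|^2=|\xi_0|^2+2\pi\sum|l||\xi_l|^2$. Let $x^+$ and $x^-$ be the parts of $x$ with $l>0$ and $l<0$. Define
\[
a(x)=\frac12\int_0^1Jx\cdot\dot x\,dt=\pi\sum_l l|\xi_l|^2,\qquad
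b(x)=\int_0^1H(x)\,dt,\qquad \Phi=\frac ab .
\]
Then $\nabla a(x)=x^+-x^-$. The map $\nabla b$ is Lipschitz, and it sends bounded sets to precompact sets because $E$ embeds compactly in $L^2$. The function $\Phi$ on $E\setminus\{0\}$ is invariant under positive scalings and under the action of $S^1$ by time shifts.

\hd{Lemma 2.1.} (cf. \cite{CrW,BLMR}) {\it Every closed characteristic satisfies $A(y)\ge\pi d^2$.}

\hd{Proof.} The loop $x(t)=y(\tau t)$ has $|\dot x|\le2A(y)/d$. Hence
\[
A(y)=\pi\sum l|\xi_l|^2\le\pi\sum l^2|\xi_l|^2=\frac1{4\pi}\int_0^1|\dot x|^2dt\le\frac{A(y)^2}{\pi d^2}.
\]
Divide by $A(y)>0$.\hb

Let $E_N\subset E$ be spanned by the modes $|l|\le N$, and let $P_N$ be the orthogonal projection onto it. Let $S_N$ be the unit sphere of $E_N$, of dimension $4nN+2n-1$, and put $\Phi_N=\Phi|_{S_N}$. By scale invariance,
\begin{equation}\label{2.4}
b(x)\nabla\Phi_N(x)=x^+-x^--\Phi(x)P_N\nabla b(x).
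\end{equation}
Write $Z_c$ for the set of solutions of \eqref{2.2} with $\|x\|=1$.

\hd{Lemma 2.2.} {\it Let $N\to\infty$ along a sequence, and let $x_N\in S_N$ satisfy $\Phi(x_N)\to c>0$ and $\|\nabla\Phi_N(x_N)\|\to0$. Then a subsequence converges in $E$ to a point of $Z_c$. If each $x_N$ is a critical point of $\Phi_N$, the subsequence also converges uniformly.}

\hd{Proof.} Pass to a subsequence along which $\nabla b(x_N)$ and the mean values of the $x_N$ converge. As $b(x_N)$ is bounded, \eqref{2.4} shows that $x_N^+-x_N^-$ converges. So $x_N\to x$ with $\|x\|=1$ and $x^+-x^-=c\nabla b(x)$, which is the weak form of \eqref{2.2}. For critical points, \eqref{2.4} reads $-J\dot x_N=\Phi(x_N)P_NH'(x_N)$. Then $\dot x_N$ is bounded in $L^2$, and the Arzel\`a--Ascoli theorem applies.\hb

For a continuous loop $B(t)$ of symmetric matrices, put
\[
Q_B(v)=2a(v)-\int_0^1B(t)v\cdot v\,dt .
\]
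If a critical point $x$ of $\Phi_N$ avoids the origin, then $\Phi|_{E_N}$ is $C^2$ near $x$. Differentiating $a=\Phi b$ twice gives
\begin{equation}\label{2.5}
b(x)\,\Phi''(x)(v,v)=Q_B(v)\quad\text{for } v\in E_N,\qquad B=\Phi(x)H''(x).
\end{equation}
The radial direction lies in the kernel of this form. So $m^\pm(x)$ are the positive and negative indices of $Q_B$ on $E_N$.

\section{Minimax values and the Fadell--Rabinowitz index}

\subsection{The critical values}

For an $S^1$-space $X$, let $u\in H^2_{S^1}(X)$ be the pull-back of the generator of $H^2(\C P^\infty)$. The Fadell--Rabinowitz index \cite{FaR} is $\hat I(X)=\inf\{q\ge0\mid u^q=0\}$. Naturality, the relative cup product and the Gysin sequence give, in turn:

\begin{itemize}
\item[(I1)] $\hat I(X)\le\hat I(Y)$ if there is an equivariant map $X\to Y$.
\item[(I2)] $\hat I(U\cup V)\le\hat I(U)+\hat I(V)$ for invariant open sets $U$ and $V$.
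\item[(I3)] $\hat I(V\setminus\{0\})=\dim_\C V$ if $V$ is a finite-dimensional unitary representation with no nonzero fixed vector.
\end{itemize}

For $1\le k\le N$ and a continuous invariant function $f$ on $S_N$, put
\[
c_k^N(f)=\sup\{s\in\R\mid\hat I(\{f>s\})>nN-k\},\qquad c_k^N=c_k^N(\Phi_N).
\]
These numbers are non-decreasing in $k$, and $|c_k^N(f)-c_k^N(g)|\le\max|f-g|$ by (I1).

\hd{Lemma 3.1.} {\it We have $\pi d^2\le c_k^N\le\lceil k/n\rceil\pi R^2$.}

\hd{Proof.} Let $V_p$ be spanned by the modes $p<l\le N$, so that $\hat I(V_p\setminus\{0\})=n(N-p)$ for $0\le p\le N$. By \eqref{2.1}, $\Phi\ge\pi d^2$ on $V_0\setminus\{0\}$. This gives the lower bound.

Now let $p=\lceil k/n\rceil$. If $x\in S_N$ has no component in $V_p$, then $a(x)\le p\pi\int|x|^2\le p\pi R^2b(x)$. So the orthogonal projection maps $\{\Phi_N>p\pi R^2\}$ into $V_p\setminus\{0\}$. The index of this set is therefore at most $n(N-p)\le nN-k$.\hb

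From now on $N$ runs through a sequence, chosen by the diagonal process, along which $c_k=\lim c_k^N$ exists for every $k$. Thus
\begin{equation}\label{3.1}
0<c_k\le c_{k+1},\qquad c_k\le\lceil k/n\rceil\pi R^2 .
\end{equation}

\hd{Proposition 3.2.} {\it If $\T(\Sg)$ is finite, then $c_k<c_{k+1}$ for all $k$.}

\hd{Proof.} Suppose $c_k=c_{k+1}=c$. The set $Z_c$ consists of finitely many $S^1$-orbits of non-constant loops. Near each orbit, some complex coordinate of some $\xi_l$ with $l\ne0$ does not vanish, so $u=0$ there by (I1) and (I3). Hence for a small $\delta\in(0,1)$ the set $U=\{x\in E\mid\dist(x,Z_c)<3\delta\}$ has $\hat I(U)\le1$.

By Lemma 2.2 there is $\eta>0$ such that, for all large $N$,
\[
\|\nabla\Phi_N(x)\|\ge\eta\quad\text{whenever } x\in S_N,\ \ |\Phi(x)-c|\le\eta,\ \ \dist(x,Z_c)\ge\delta .
\]
Put $\ep=\eta\delta/2$ and $W=\{x\in S_N\mid\Phi(x)>c-\ep,\ \dist(x,Z_c)>2\delta\}$. Follow the equivariant Lipschitz vector field $\nabla\Phi_N/\max(\eta,\|\nabla\Phi_N\|)$ for time $\delta$. Its speed is at most $1$, so a trajectory starting in $W$ stays at distance at least $\delta$ from $Z_c$. Along it, $\Phi$ increases at rate at least $\eta$ as long as $\Phi\le c+\ep$. So the flow carries $W$ into $\{\Phi_N>c+\ep\}$.

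Since $W$ and $U$ cover $\{\Phi_N>c-\ep\}$, (I1) and (I2) give
\[
\hat I(\{\Phi_N>c-\ep\})\le\hat I(\{\Phi_N>c+\ep\})+1 .
\]
For large $N$ we have $c-\ep<c_k^N\le c_{k+1}^N<c+\ep$. Then the left side exceeds $nN-k$ and the right side does not, a contradiction.\hb

\subsection{Indices at the critical values}

\hd{Proposition 3.3.} {\it For every $k\ge1$ there is a closed characteristic $z_k$, not necessarily prime, with $A(z_k)=c_k$ and}
\begin{equation}\label{3.2}
\big|\,\hat i(z_k)-(2k+n-1)\big|\le\tfrac12e(z_k)-1 .
\end{equation}

\hd{Proof.} We first estimate Morse indices on $S_N$, and then let $N\to\infty$.

\hd{Step 1.} {\it For large $N$, the function $\Phi_N$ has a critical point $x_N$ at level $c_k^N$ which avoids the origin and satisfies}
\begin{equation}\label{3.3}
m^+(x_N)\le2nN-2k,\qquad m^-(x_N)\le2nN+2n+2k-2 .
\end{equation}

Let $O\subset S_N$ be the open set of loops which avoid the origin. By the uniform convergence in Lemma 2.2, for large $N$ all critical points of $\Phi_N$ at level $c_k^N$ lie in $O$. Fix such an $N$, and put $q=nN-k$. Mollify $H$ in the definition of $\Phi$, and then apply Theorem 5.3(i). This gives smooth invariant functions $f_j$ on $S_N$, with only non-degenerate critical orbits, which converge to $\Phi_N$ in $C^1(S_N)$ and in $C^2_{\rm loc}(O)$.

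The numbers $s_j=c_k^N(f_j)$ tend to $c_k^N>0$, while $\Phi$ vanishes on constant loops. So for large $j$ the critical orbits of $f_j$ at level $s_j$ are circles. For every $\ep>0$, the class $u^q$ is nonzero on $\{f_j\ge s_j-\ep\}$ and zero on $\{f_j\ge s_j+\ep\}$. Hence
\[
H^{2q}_{S^1}(\{f_j\ge s_j-\ep\},\{f_j\ge s_j+\ep\})\ne0 .
\]
For small $\ep$, Theorem 5.3(ii) writes this group as a direct sum over the critical circles at level $s_j$. A circle with finite isotropy group $G$ and with $m^+=m$ contributes $H^{2q}_G(D^m,\partial D^m)$. As the coefficients are rational, this is a subspace of $H^{2q}(D^m,\partial D^m)$, and it vanishes unless $m=2q$. So $f_j$ has a critical point at level $s_j$ with
\[
m^+=2q,\qquad m^-=\dim S_N-1-2q=2nN+2n+2k-2 .
\]
Let $x_N$ be a limit point of these as $j\to\infty$. It is a critical point of $\Phi_N$ at level $c_k^N$, so it lies in $O$ and the Hessians converge. Neither $m^+$ nor $m^-$ can increase in the limit, which proves \eqref{3.3}.

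\hd{Step 2.} {\it Passage to the limit.}

By Lemma 2.2, a subsequence of the $x_N$ converges uniformly to a point of $Z_{c_k}$. Let $z_k$ be the corresponding closed characteristic, and put $B=B_{z_k}$. Then $B_N=\Phi(x_N)H''(x_N)$ converges uniformly to $B$, so $|Q_{B_N}(v)-Q_B(v)|\le o(1)\|v\|^2$. By \eqref{2.5} and Theorem 5.1, for large $N$ in the subsequence,
\[
m^+(x_N)\ge2nN+n-i(B)-\nu(B),\qquad m^-(x_N)\ge2nN+n+i(B).
\]
Comparing with \eqref{3.3}, we get $i(B)+\nu(B)\ge2k+n$ and $i(B)\le2k+n-2$. Now \eqref{5.1} gives
\[
2k+n-\tfrac12e(z_k)\le\hat i(z_k)\le2k+n-2+\tfrac12e(z_k),
\]
which is \eqref{3.2}.\hb

\section{Proofs of Theorems 1.1 and 1.2}

\hd{Proof of Theorem 1.2.} Take the closed characteristics $z_k$ of Proposition 3.3.

\hd{Step 1.} {\it For all large $k$, $z_k$ is an iterate of a prime closed characteristic whose mean index is greater than $2n-2$.}

Write $z_k=y^m$ with $y$ prime. By Lemma 2.1 and \eqref{3.1}, $m\pi d^2\le c_k\le\lceil k/n\rceil\pi R^2$. By \eqref{2.3}, \eqref{3.2} and $e(z_k)\le2n$, we have $m\,\hat i(y)\ge2k$. Therefore
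\[
\hat i(y)\ge\frac{2k}{\lceil k/n\rceil}\cdot\frac{d^2}{R^2}.
\]
As $k\to\infty$ the right side tends to $2nd^2/R^2$, which exceeds $2n-2$ by the pinching condition.

\hd{Step 2.} {\it Two of these prime closed characteristics are elliptic.}

Let $y_1,\dots,y_r$ be the prime closed characteristics with mean index greater than $2n-2$. Choose $\ep\in(0,1)$ so that $\hat i(y_j)>2n-2+\ep$ for all $j$. Dirichlet's theorem, applied to the numbers $2/\hat i(y_j)$, gives arbitrarily large integers $K$, together with integers $m_1,\dots,m_r$, such that
\begin{equation}\label{4.1}
|m_j\,\hat i(y_j)-2K|<\ep,\qquad 1\le j\le r .
\end{equation}
Every other integer multiple of $\hat i(y_j)$ is then at distance greater than $2n-2$ from $2K$.

Take $K$ so large that Step 1 applies to $k=K-n+1$ and to $k=K$. For these two values, $2k+n-1=2K\mp(n-1)$. So in both cases \eqref{3.2} yields
\begin{equation}\label{4.2}
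n-\tfrac12e(z_k)\le|\hat i(z_k)-2K|\le2n-2 .
\end{equation}
The second inequality forces $z_k=y_j^{m_j}$ for some $j$. The first one and \eqref{4.1} then give $n-\frac12e(y_j)<1$. Since $e(y_j)$ is even, $y_j$ is elliptic.

If the same $j$ occurred for both values of $k$, then $c_{K-n+1}=m_jA(y_j)=c_K$. As $n\ge2$, this contradicts Proposition 3.2. So two different elements of $\T(\Sg)$ are elliptic.\hb

\hd{Proof of Theorem 1.1.} For $n=2$ the pinching condition of Theorem 1.2 is $R^2<2d^2$. Hence $\T(\Sg)$ has two elliptic elements, and by hypothesis it has no others.\hb

\section{Appendix}

We state here the three results quoted above.

Let $B(t)$ be a continuous $1$-periodic family of real symmetric $2n\times2n$ matrices, and let $M$ be the time-one map of $\dot v=JB(t)v$. Let $i(B)\in\Z$ be the Maslov-type index of this system on $[0,1]$; see \cite{Lon2}. Put $\nu(B)=\dim\ker(M-I)$, and let $e(B)$ be the total algebraic multiplicity of the eigenvalues of $M$ on the unit circle. Write $i_m$ and $\nu_m$ for the index and nullity of $mB(mt)$, that is, of the system on $[0,m]$. The mean index is $\hat i(B)=\lim_{m\to\infty}i_m/m$.

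The first result expresses $i(B)$ as a Morse index on $E_N$.

\hd{Theorem 5.1.} (Galerkin formula; Theorem 2.1 of \cite{FeQ}) {\it There is $\delta>0$ such that, for all large $N$, the space $E_N$ contains a subspace of dimension $2nN+n+i(B)$ on which $Q_B(v)\le-\delta\|v\|^2$, and a subspace of dimension $2nN+n-i(B)-\nu(B)$ on which $Q_B(v)\ge\delta\|v\|^2$.}

\hd{Theorem 5.2.} (Theorem 2.2 of \cite{LoZ}) {\it For every $m\ge1$,}
\[
\nu_m-\tfrac12e(B)\le i_{m+1}-i_m-i_1\le\nu_1-\nu_{m+1}+\tfrac12e(B).
\]

No convexity is assumed here. Since $\nu_m\ge\nu_1$, averaging over $m$ gives the only consequence that we use:
\begin{equation}\label{5.1}
i(B)+\nu(B)-\tfrac12e(B)\le\hat i(B)\le i(B)+\tfrac12e(B).
\end{equation}

Finally, let $S^1$ act smoothly on a closed manifold. A critical orbit of an invariant function is {\it non-degenerate} if the kernel of the Hessian is the tangent space of the orbit.

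\hd{Theorem 5.3.} (Section 4 of \cite{Was}) {\it (i) Every smooth invariant function is a $C^2$ limit of smooth invariant functions whose critical orbits are all non-degenerate.

(ii) Let $f$ be a function of the latter kind, let $s\in\R$, and let $\ep>0$ be small. Up to equivariant homotopy equivalence, $\{f\ge s-\ep\}$ is obtained from $\{f\ge s+\ep\}$ by attaching one disc bundle, along its boundary, for each of the finitely many critical orbits at level $s$. It is the disc bundle of the positive eigenspaces of the Hessian along that orbit.}

\end{document}
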